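# Limited-information goodness-of-fit tests for binary factor models with any number of items under complex survey sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Limited-information tests for binary factor models fitted by weighted pairwise likelihood have been justified for a fixed number of items. This paper allows the number of items $p$ to depend arbitrarily on the number of primary sampling units $n$. The Pearson statistic is centred at its estimated mean and calibrated by random sign changes. With a small margin added to the critical value, the test keeps its asymptotic level for every $p$ and attains the optimal local detection rate. When design effects are bounded below, its size is asymptotically exact for $p=o(n)$, whereas the size of the moment-matching test can tend to zero once $p/\sqrt n\to\infty$. Designs with many strata of only two or three units need a mild balance condition or a larger margin.

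## 1 Introduction

Factor models for binary items are a standard tool in educational and social surveys. Most of the $2^p$ possible responses to $p$ items are never observed, so fit is usually judged on the $S=p(p+1)/2$ univariate and bivariate margins (Reiser, 1996; Maydeu-Olivares & Joe, 2005). Jamil, Moustaki and Skinner (2025), henceforth JMS, brought this approach to pairwise likelihood estimation (Katsikatsou et al., 2012) in stratified multistage samples. Their main result is that, for fixed $p$, the residual margins are asymptotically normal, so that the Pearson statistic converges to a weighted sum of chi-squares. They recommend this statistic, with a moment-matching correction in the tradition of Rao and Scott (1981).

In a clustered survey, however, the relevant sample size is the number $n$ of primary sampling units (PSUs), and $S$ easily exceeds it. The simulations of JMS include a case with $S=120$ and 23 PSUs.

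Several related problems have been studied in growing dimension. For Gaussian factor analysis, He, Wang and Xu (2021) show that the chi-square approximation to the likelihood ratio test holds exactly when $p=o(n^{1/2})$, or $p=o(n^{2/3})$ with Bartlett's correction. Cui and Xu (2026) treat marginal likelihood estimation with many items. Sturma, Drton and Leung (2024) test many polynomial constraints with a maximum-type statistic.

The closest methods concern tests for a mean vector. Bai and Saranadasa (1996) and Chen and Qin (2010) centre a squared norm at its estimated mean. Wang and Xu (2022) calibrate such a statistic by changing the signs of paired differences, under a fourth-moment condition. We use both ideas. Blanchard and Fermanian (2021) express separation rates through the Frobenius norm of the covariance matrix, with upper bounds for Gaussian and bounded data and lower bounds for Gaussian data. Kolesár et al. (2026) study quadratic forms in clustered linear regression. None of these results covers residuals from a nonlinear fit whose number of parameters may exceed $n$.

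In this paper we treat that case. The results depend on one number $\sigma$, the Frobenius norm of the covariance matrix of the standardised residuals, which typically lies between the orders $1/p$ and $1$.

1. The centred Pearson statistic has a Gaussian quadratic-form approximation whenever $n\sigma\to\infty$. This condition cannot be weakened (Theorem 1 and Example 1).
2. A sign-change test has asymptotically correct level with no restriction on $p$ or $\sigma$ (Theorem 2).
3. The limit law of JMS holds when $\sqrt n\,\sigma\to\infty$. Their test degenerates when $\sqrt n\,\sigma\to0$ and design effects are bounded below (Theorem 3).
4. The new test detects local misfit whose mean square is large compared with $\sigma/n+1/n^2$. No test improves on this rate at any null distribution (Theorems 4 and 5).

The main step is a cancellation. Estimating the parameters perturbs the statistic by a term that can exceed its null standard deviation, but the same term appears in the estimated mean.

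Section 2 describes the model and Section 3 the design and estimator. Section 4 develops the test, Section 5 studies power, and Section 6 discusses limitations. Proofs are in the appendices.

## 2 Factor models for binary data

Let $y_i=[y_i^*>\tau_i]$, where $y^*=\Lambda\eta+\epsilon$. Here $\eta\sim N_q(0,\Psi)$ with $\Psi$ a correlation matrix, and the $\epsilon_i$ are independent normal variables, independent of $\eta$, with $\operatorname{Var}y_i^*=1$. Write $\lambda_i^\top$ for row $i$ of $\Lambda$, and $\rho_{ij}=\lambda_i^\top\Psi\lambda_j$.

The parameter $\theta=(\theta_0,\theta_1,\dots,\theta_p)$ has dimension $m$. The block $\theta_0$ holds the free factor correlations, and $\theta_i$ holds $\tau_i$ and the free loadings of item $i$. Let $y_2\in\mathbb R^S$ list the $y_i$ and the $y_iy_j$, $i<j$. Put $\pi_2(\theta)=E_\theta y_2$ and $\Delta(\theta)=\partial\pi_2/\partial\theta$.

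We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ for the Frobenius and operator norms. For a vector of margins $x$ and a parameter vector $v$, define
$$
\|x\|_k^k=\operatorname*{avg}_i|x_i|^k+\operatorname*{avg}_{i<j}|x_{ij}|^k,\qquad
\|v\|_k^k=|v_0|^k+\operatorname*{avg}_{i\ge1}|v_i|^k ,
$$
with the maximum for $k=\infty$.

Limits are taken as $n\to\infty$. The number of items, the parameter and the design may all change with $n$, so the conclusions are uniform over them. The positive constants $c,C$ do not depend on $n$ or $p$.

**(A1)** We have $q\le C$ and $m<S$. The parameter space $\Theta=\Theta_0\times\dots\times\Theta_p$ is a product of compact convex sets with nonempty interiors. On $\Theta$, $|\theta_i|\le C$, $\Psi\succeq cI$ and $\lambda_i^\top\Psi\lambda_i\le1-c$.

**(A2)** For all $\theta,\theta'\in\Theta$, $\|\pi_2(\theta)-\pi_2(\theta')\|_2\ge c\|\theta-\theta'\|_2$.

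Let $\Theta^\circ$ be the set of $\theta\in\Theta$ whose blocks are all at distance at least $c$ from the boundaries of their $\Theta_i$. For fixed $p$, (A2) says that the model is identified and that $\Delta$ has full column rank. The following criterion covers the five model structures simulated by JMS, and allows cross-loadings.

**Proposition 1.** *Assume (A1). Suppose each factor has at least $\max(3,cp)$ items that load on it alone, with loadings restricted to $[c,1-c]$. Then (A2) holds.*

## 3 Pairwise likelihood estimation

Stratum $a$ contributes $n_a\ge2$ PSUs, and $n=\sum_an_a$. For PSU $g$, with nonnegative survey weights $w_h$, put
$$
W_g=\sum_{h\in g}w_h,\qquad V_g=\sum_{h\in g}w_hy_2^{(h)} .
$$
A bar denotes an average over the $n$ PSUs. The statistics below do not depend on the scale of the weights, so we take $E\bar W=1$. The sample margins are $\mathbf p_2=\bar V/\bar W$ and the population margins are $\pi_2=E\bar V$.

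**(A3)** The PSUs are independent, and identically distributed within strata. Also $W_g\le C$.

This is the with-replacement framework behind the usual between-PSU variance estimator (Krewski & Rao, 1981). Cluster sizes and dependence within PSUs are unrestricted, and the weights may be informative.

Let $\hat\theta$ be any maximiser over $\Theta$ of
$$
\ell(\theta)=\operatorname*{avg}_{i<j}\sum_{\mathbf c\in\{0,1\}^2}p^{(ij)}_{\mathbf c}\log\pi^{(ij)}_{\mathbf c}(\theta),
$$
where $p^{(ij)}_{\mathbf c}$ and $\pi^{(ij)}_{\mathbf c}(\theta)$ are the weighted sample and model proportions in the $2\times2$ table of items $i,j$. A difference $x$ of margin vectors determines cell differences $x^{(ij)}_{\mathbf c}$ linearly. Take gradients in the inner product $\langle\cdot,\cdot\rangle$ associated with $\|\cdot\|_2$. Then, as in JMS,
$$
\nabla\ell(\theta)=B(\theta)\{\mathbf p_2-\pi_2(\theta)\},\qquad 
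B(\theta)x=\operatorname*{avg}_{i<j}\sum_{\mathbf c}x^{(ij)}_{\mathbf c}\,\nabla\log\pi^{(ij)}_{\mathbf c}(\theta).
$$
Define
$$
H=B\Delta,\qquad L=H^{-1}B,\qquad P=I-\Delta L .
$$
Lemma 1 below shows that $H$ is invertible. We have $P\Delta=0$, $BP=0$ and $P^2=P$, so $P$ has rank $S-m$. A hat on any of these matrices means evaluation at $\hat\theta$.

The observed Hessian $\tilde H=-\nabla^2\ell(\hat\theta)$ need not be invertible when $p$ is exponentially large. We therefore use the one-step inverse
$$
\hat K=2\hat H^{-1}-\hat H^{-1}\tilde H\hat H^{-1},\qquad \tilde P=I-\hat\Delta\hat K\hat B .
$$
If $\log p=o(n)$, all results under the null hypothesis also hold with $\tilde H^{-1}$ in place of $\hat K$, as in JMS. This is shown at the end of Appendix A.

## 4 Goodness-of-fit

### 4.1 Definitions

The null hypothesis is
$$
H_0:\ \pi_2=\pi_2(\theta)\ \text{ for some }\theta\in\Theta^\circ .
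$$
It places no restriction on higher-order margins. Let $\hat e=\mathbf p_2-\pi_2(\hat\theta)$ and $\Gamma(\theta)=\{S\operatorname{diag}\pi_2(\theta)\}^{-1/2}$. The Pearson statistic $X^2$ of JMS, with $n$ counting PSUs, satisfies $X^2/S=n|\hat\Gamma\hat e|^2$.

For $g$ in stratum $a$, put $f_g=n_a/(n_a-1)$ and $\hat Z_g=V_g-W_g\pi_2(\hat\theta)$. Define
$$
\hat U_g=\bar W^{-1}\hat\Gamma\tilde P\Big(\hat Z_g-\operatorname*{avg}_{h\in a}\hat Z_h\Big),\qquad 
\hat M=\frac1n\sum_gf_g\hat U_g\hat U_g^\top .
$$
Thus $\hat M$ is the between-PSU estimator of the residual covariance matrix, in standardised form. Our test statistic is
$$
T=X^2/S-\operatorname{tr}\hat M .
$$

The corresponding population quantities are
$$
Z_g=V_g-W_g\pi_2(\theta),\qquad \zeta_g=Z_g-EZ_g,\qquad A=\Gamma P,\qquad U_g=A\zeta_g .
$$
Let $M_a$, also written $M_g$, be the covariance matrix of $U_g$ in stratum $a$. Put $\Sigma_2=n^{-1}\sum_g\operatorname{Cov}Z_g$ and
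$$
M=\frac1n\sum_an_aM_a=A\Sigma_2A^\top,\qquad \sigma=\|M\|_F,\qquad 
\omega^2=\frac1{n^2}\sum_a\frac{n_a^2}{n_a-1}\|M_a\|_F^2 .
$$
We shall see that $|U_g|\le C$. Since the $M_a$ are positive semidefinite, it follows that $\omega\le\sigma\le C$ and $\omega^2\le C/n$.

**Proposition 2.** *Assume (A1)–(A3), and let $\Sigma_2^{\rm srs}=\operatorname{Cov}_\theta y_2$.*

*(a) We have $\operatorname{tr}(A\Sigma_2^{\rm srs}A^\top)\ge c$. Hence, if design effects are bounded below in the sense that $\Sigma_2\succeq c\Sigma_2^{\rm srs}$, then $\operatorname{tr}M\ge c$ and $\sigma\ge c/p$.*

*(b) Under simple random sampling from a one-factor model whose items have a common threshold and a common nonzero loading, $\sigma\asymp1/p$.*

At the other extreme, $\sigma\ge c$ whenever the variance of the residuals in some direction stays bounded away from zero.

### 4.2 The Pearson test statistic

Let $c_{gh}=f_g$ if $g$ and $h$ are in the same stratum, and $c_{gh}=1$ otherwise. Let $\delta_1,\dots,\delta_S$ be the eigenvalues of $M$. With independent standard normal $\xi_s$, define
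$$
T_0=\frac1n\sum_{g\ne h}c_{gh}U_g^\top U_h,\qquad 
G=\sum_{s=1}^S\delta_s(\xi_s^2-1)+\sqrt2\,\omega\,\xi_0 .
$$
Both variables have mean zero and variance $2(\sigma^2+\omega^2)$.

**Theorem 1.** *Assume (A1)–(A3) and $H_0$. For any sequence $p=p_n$,*
$$
T=T_0+O_p\big(\sqrt{\sigma/n}+1/n\big).
$$
*If $n\sigma\to\infty$, then $\sup_x|\Pr(T\le x)-\Pr(G\le x)|\to0$.*

No constant lower bound on $n\sigma$ suffices, even for fixed $p$.

**Example 1.** Fix $p$, $\theta$ and $\nu>0$. By Proposition 2(a), there is a response pattern $y$ with $u=A\{y_2-\pi_2(\theta)\}\ne0$. Take one stratum and $W_g=1$. With probability $\nu/n$, all members of a PSU give the response $y$. Otherwise the PSU has fixed weighted pattern proportions, chosen so that the population follows the model exactly. Then $n\sigma\to\nu|u|^2$.

With probability tending to $e^{-\nu}$, all sampled PSUs are of the second kind. On that event $\hat M=0$, and by (A.3) below $T$ takes a fixed positive value. Since $G$ is continuous, the approximation in Theorem 1 fails.

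### 4.3 Estimation of the null distribution under complex sampling

In each stratum, form $k_a=\lfloor n_a/2\rfloor$ disjoint pairs of PSUs without reference to the data. For the $j$th pair $(g,h)$, put $\hat d_j=(\hat U_g-\hat U_h)/\sqrt2$. With independent fair signs $\varepsilon_j$, define
$$
T^*=\frac1n\sum_{j\ne l}c^*_{jl}\,\varepsilon_j\varepsilon_l\,\hat d_j^\top\hat d_l,
$$
where
$$
(c^*_{jl})^2=\begin{cases}
\dfrac{n_an_{a'}}{k_ak_{a'}}&\text{if }j,l\text{ lie in different strata }a,a',\\[2mm]
\dfrac{n_a^3}{(n_a-1)k_a(k_a-1)}&\text{if both lie in stratum }a .
\end{cases}
$$
Let $t^*_\alpha$ be the $(1-\alpha)$-quantile of $T^*$ given the data, for a fixed $\alpha\in(0,1)$. It can be simulated without refitting the model.

The coefficients reproduce the variance of $T_0$, apart from a contribution $2\omega_0^2$ from the strata that contain a single pair:
$$
\omega_0^2=\frac1{n^2}\sum_{a:\,n_a\le3}\frac{n_a^3}{n_a-1}\|M_a\|_F^2 .
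$$

Choose a margin $b_n\to0$ with $nb_n\to\infty$ arbitrarily slowly. **The test rejects when $T>t^*_\alpha+b_n$.** Andrews and Shi (2013) use a similar device to handle degenerate cases.

**Theorem 2.** *Assume (A1)–(A3), $H_0$, and $\omega_0=o(\sigma+b_n)$. For any sequence $p=p_n$, the following hold.*

*(a) $\limsup\Pr(T>t_\alpha^*+b_n)\le\alpha$.*

*(b) If $b_n=o(\sigma)$, then both $\Pr(T>t_\alpha^*+b_n)$ and $\Pr(T>t_\alpha^*)$ tend to $\alpha$.*

*(c) Let $\xi,\xi^*$ be independent standard normal variables. The randomised test that compares $T+b_n\xi$ with the conditional $(1-\alpha)$-quantile of $T^*+b_n\xi^*$ has size tending to $\alpha$, whatever the value of $\sigma$.*

The condition on $\omega_0$ is automatic if every stratum has at least four PSUs. It also holds if $\max_a\|M_a\|_F=o(\sqrt n\,\sigma)$, and in particular if $\sqrt n\,\sigma\to\infty$. For an arbitrary design with $n_\circ$ strata of two or three PSUs, $\omega_0\le C\sqrt{n_\circ}/n$. So (a) and (c) hold for every design if the margin satisfies $nb_n/\sqrt{1+n_\circ}\to\infty$.

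Example 1 shows that the margin cannot simply be omitted. There $T>0=T^*$ with limiting probability at least $e^{-\nu}$.

### 4.4 Comparison with moment matching

Let $\hat\delta_s$ be the eigenvalues of $\hat M$. The *plug-in test* refers $X^2/S$ to the law of $\sum_s\hat\delta_s\xi_s^2$. The *three-moment test* of JMS replaces that law by the shifted and scaled chi-square law with the same first three moments.

**Theorem 3.** *Assume (A1)–(A3) and $H_0$.*

*(a) If $\sqrt n\,\sigma\to\infty$, the Kolmogorov distance between the laws of $X^2/S$ and $\sum_s\delta_s\xi_s^2$ tends to zero. The size of the plug-in test tends to $\alpha$.*

*(b) If $\sqrt n\,\sigma\to0$ and $\operatorname{tr}M\ge c$, the sizes of the plug-in and three-moment tests tend to zero for every $\alpha<1/2$.*

In the setting of Proposition 2(b), these tests therefore break down when $S/n\to\infty$. The sign-change test, without a margin, is asymptotically exact there for $S=o(n^2)$. Part (b) concerns the between-PSU covariance estimator, not the model-based estimator available under simple random sampling.

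## 5 Power

We measure misfit by the population Pearson discrepancy $D\ge0$. Its square is the value of $X^2/(nS)$ when $\mathbf p_2$ is replaced by $\pi_2$, both in the estimator and in the residuals. Under $H_0$, $D=0$.

A *local alternative* is a distribution satisfying (A3) with
$$
\pi_2=\pi_2(\theta)+r,\qquad\theta\in\Theta^\circ,\qquad\|r\|_6\le Cn^{-1/2}.
$$
The quantities of Section 4.1 are then computed at this $\theta$, under the alternative distribution.

**Theorem 4.** *Assume (A1)–(A3), with $p$ arbitrary. The power of the test tends to one in each of the following cases.*

*(a) The alternative is local and $nD^2/(\sigma+b_n)\to\infty$.*

*(b) The alternative is arbitrary and $n\inf_{\theta\in\Theta}|\pi_2-\pi_2(\theta)|^2/S\to\infty$.*

*By contrast, if $\operatorname{tr}M\ge c$ and $\alpha<1/2$, the power of the plug-in and three-moment tests tends to zero against local alternatives with $\sigma+nD^2=o(n^{-1/2})$.*

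The next bound holds for all $n$ and $p$, and applies even to tests that know the null distribution.

**Theorem 5.** *For each $\varepsilon>0$ there is $c_\varepsilon>0$ with the following property. Let $\mathbb P_0$ satisfy (A1)–(A3) and $H_0$, with covariance norm $\sigma$, and let $\varphi$ be any test. Then there is a local alternative $\mathbb P_1$, with the same strata and with covariance norm $\sigma_1\le C(\sigma+1/n)$, such that*
$$
D^2\ge c_\varepsilon\Big(\frac\sigma n+\frac1{n^2}\Big)
\qquad\text{and}\qquad E_1\varphi\le E_0\varphi+\varepsilon .
$$

Since $nb_n$ may diverge arbitrarily slowly, Theorems 2, 4 and 5 identify the local detection boundary as $D^2\asymp\sigma/n+1/n^2$. This conclusion holds for all designs with $\omega_0=o(\sigma)+O(1/n)$, including all those with at least four PSUs per stratum.

## 6 Discussion

The Pearson statistic remains usable however many items there are, provided its null distribution is estimated differently. Moment matching fails because $\hat M$ has rank at most $n$, which inflates the estimated variance. The sign-change statistic omits the diagonal terms responsible for this. The Wald tests have no comparable extension, since the estimated covariance matrix cannot have rank $S-m$ when $S-m>n$.

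One case is not fully resolved. Suppose many strata contain only two or three PSUs and their covariance matrices are nearly orthogonal. We then guarantee the level only with a margin that may be as large as $n^{-1/2}$, up to a slowly growing factor. We do not know whether the resulting loss of power is necessary.

We have not treated unbounded PSU weights, finite population corrections, or a growing number of factors. No simulations are reported, and the choice of $b_n$ in small samples needs numerical study.

## Appendix A Expansion of the test statistic

By (A1), each cell probability $\pi^{(ij)}_{\mathbf c}$ is at least $c$. It depends only on $(\theta_0,\theta_i,\theta_j)$ and has bounded derivatives of each order.

Lemmas 1 and 2 are deterministic. In them, $\theta\in\Theta^\circ$, and $\mathbf p_2$ is the margin vector of any distribution. We write
$$
e=\mathbf p_2-\pi_2(\theta),\qquad\vartheta=\hat\theta-\theta,\qquad\kappa=\|e\|_6\le C .
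$$

**Lemma 1.** *For $2\le k\le\infty$, we have $\|\vartheta\|_k\le C\|e\|_k$. Also $\|H^{-1}v\|_k\le C\|v\|_k$ throughout $\Theta$.*

*Proof.* Let $\theta'\in\Theta$ and $x=\mathbf p_2-\pi_2(\theta')$. Pinsker's inequality and (A2) give
$$
0\le\ell(\hat\theta)-\ell(\theta')\le-c\|\hat\theta-\theta'\|_2^2+\operatorname*{avg}_{i<j}\sum_{\mathbf c}x^{(ij)}_{\mathbf c}\log\frac{\pi^{(ij)}_{\mathbf c}(\hat\theta)}{\pi^{(ij)}_{\mathbf c}(\theta')} .\tag{A.1}
$$
For $\theta'=\theta$, the last term is at most $C\|e\|_2\|\vartheta\|_2$. Hence $\|\vartheta\|_2\le C\|e\|_2$.

Next let $\theta'$ equal $\hat\theta$, except that block $i\ge1$ is reset to $\theta_i$. Only pairs containing $i$ contribute to the last term of (A.1). For these pairs the logarithm is $O(|\vartheta_i|)$, and
$$
|x^{(ij)}_{\mathbf c}|\le|e^{(ij)}_{\mathbf c}|+C(|\vartheta_0|+|\vartheta_j|).
$$
Since $\|\hat\theta-\theta'\|_2^2=|\vartheta_i|^2/p$, we obtain
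$$
|\vartheta_i|\le C\Big(|e_i|+\operatorname*{avg}_{j\ne i}|e_{ij}|+\|e\|_2\Big).
$$
Jensen's inequality now gives the first claim.

Differentiating (A2) gives $\|\Delta v\|_2\ge c\|v\|_2$. Therefore
$$
\langle v,Hv\rangle=\operatorname*{avg}_{i<j}\sum_{\mathbf c}\frac{\{(\Delta v)^{(ij)}_{\mathbf c}\}^2}{\pi^{(ij)}_{\mathbf c}}\ge c\|v\|_2^2 .
$$
Thus $\|v\|_2\le C\|Hv\|_2$, and the diagonal blocks satisfy $H_{ii}\succeq cI$. Moreover $(Hv)_i=H_{ii}v_i+O(\|v\|_2)$. Hence $|v_i|\le C\{|(Hv)_i|+\|Hv\|_2\}$, which proves the second claim. ∎

A dot denotes differentiation in $\theta$, with the direction in square brackets. Let $F(\theta)$ be any of $\Delta$, $B$, $\sqrt S\,\Gamma$, $H$, $H^{-1}$, $L$, $P$ or $\sqrt SA$. Uniformly on $\Theta$, its derivatives of each fixed order $j\ge0$ satisfy
$$
\|F^{(j)}[v_1,\dots,v_j]z\|_k\le C\|z\|_{k_0}\prod_{t=1}^j\|v_t\|_{k_t}
\quad\text{whenever}\quad\sum_{t=0}^j\frac1{k_t}=\frac1k\le\frac12 .\tag{A.2}
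$$
For the first three maps, this follows from the inequalities of Hölder and Jensen, since each pair $(i,j)$ involves only the blocks $0,i,j$. The property is preserved by sums and composition. It holds for $H^{-1}$ by Lemma 1 and the formula for the derivative of an inverse.

Also $|u|\le\|\sqrt S\,u\|_2$. Hence $|Ax|\le C\|x\|_2$, and in particular $|U_g|\le C$.

Define the symmetric bilinear map $Q$ and the diagonal matrix $J(z)$ by
$$
Q(x,z)=\dot A[Lx]z+\dot A[Lz]x+A\dot\Delta[Lx]Lz,\qquad J(z)=\dot\Gamma[Lz]\,\Gamma^{-1}.
$$
By (A.2),
$$
|Q(x,z)|\le C\min(\|x\|_4\|z\|_4,\ \|x\|_2\|z\|_\infty),\qquad\|J(z)\|_{\rm op}\le C\|z\|_\infty .
$$

**Lemma 2.** *With remainders in Euclidean norm, and uniformly over $\|z\|_\infty\le C$,*
$$
\hat\Gamma\hat e=Ae+\tfrac12Q(e,e)+O(\kappa^3),\tag{A.3}
$$
$$
\hat\Gamma\tilde Pz=Az+Q(e,z)-J(z)Ae+O(\kappa^2),\tag{A.4}
$$
$$
\hat\Gamma\tilde P\{\pi_2(\hat\theta)-\pi_2(\theta)\}=O(\kappa^2).\tag{A.5}
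$$

*Proof.* Write $O_k$ for a bound in $\|\cdot\|_k$. Each block of the score $\hat s=\hat B\hat e$ is bounded. A block vanishes unless $\hat\theta_i$ is on the boundary of $\Theta_i$, and in that case $|\vartheta_i|\ge c$. Hence $|\hat s_i|\le C\min(|\vartheta_i|^2,|\vartheta_i|^3)$. By Lemma 1, $\hat s=O_3(\kappa^2)$ and $\hat s=O_2(\kappa^3)$.

Taylor's theorem and (A.2) give
$$
\hat e=e-\hat\Delta\vartheta+O_3(\kappa^2),\qquad 
\hat e=e-\hat\Delta\vartheta+\tfrac12\dot\Delta[\vartheta]\vartheta+O_2(\kappa^3).
$$
Applying $\hat L$ to the first equation gives $\vartheta=Le+O_3(\kappa^2)$. Consequently $\hat e=Pe+O_3(\kappa^2)$.

Now $\hat e=\hat P\hat e+\hat\Delta\hat H^{-1}\hat s$ and $\hat P\hat\Delta=0$. So the second equation gives
$$
\hat\Gamma\hat e=\hat Ae+\tfrac12\hat A\dot\Delta[\vartheta]\vartheta+O(\kappa^3)
=Ae+\dot A[Le]e+\tfrac12A\dot\Delta[Le]Le+O(\kappa^3).
$$
This is (A.3).

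Next, $(\hat H-\tilde H)v=\dot B(\hat\theta)[v]\hat e$. The definition of $\hat K$ therefore gives
$$
\hat\Gamma\tilde Pz=\hat Az-\hat\Gamma\hat\Delta\hat H^{-1}\dot B(\hat\theta)[\hat Lz]\hat e .\tag{A.6}
$$
For bounded $z$, the right side equals
$$
Az+\dot A[Le]z-\Gamma\Delta H^{-1}\dot B[Lz]Pe+O(\kappa^2).
$$
Differentiating $A\Delta=0$ gives $A\dot\Delta[v]=-\dot A[v]\Delta$. Also $BP=0$ gives $\dot P[v]P=-\Delta H^{-1}\dot B[v]P$. Hence
$$
Q(e,z)-\dot A[Le]z=\dot A[Lz]Pe=J(z)Ae-\Gamma\Delta H^{-1}\dot B[Lz]Pe ,
$$
which proves (A.4).

Finally, put $z=\pi_2(\hat\theta)-\pi_2(\theta)=\hat\Delta\vartheta+O_2(\kappa^2)$ in (A.6). Both terms are $O(\kappa^2)$, since $\hat A\hat\Delta=0$ and $\|z\|_4\|\hat e\|_4\le C\kappa^2$. ∎

Consider now a local alternative, allowing $r=0$, and put $\mu=|Ar|$. Applying (A.3) to the population margins gives
$$
D=\mu+O(\|r\|_6^2).\tag{A.7}
$$
Let $T_0^*$ be $T^*$ with each $\hat d_j$ replaced by $d_j=(U_g-U_h)/\sqrt2$. Write $E^*$ for expectation over the signs.

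**Lemma 3.** *With $R=\mu+\sqrt{\sigma/n}+1/n$,*
$$
T=n\mu^2+2n(Ar)^\top\bar U+T_0+O_p(R).\tag{A.8}
$$
*Moreover,*
$$
E^*(T^*-T_0^*)^2=O_p(\sigma/n+n^{-2}),\qquad\|\hat M\|_{\rm op}=O_p(\sigma+1/n),
$$
$$
\|\hat M-M\|_F+|\operatorname{tr}\hat M-\operatorname{tr}M|=O_p(n^{-1/2}).
$$

*Proof.* We have $e=\bar Z/\bar W$ and $\bar Z=r+\bar\zeta$. The coordinates of $\zeta_g$ are bounded, so $E\|\bar\zeta\|_6^6\le Cn^{-3}$. Also $\bar W=1+O_p(n^{-1/2})$. Thus $\kappa=O_p(n^{-1/2})$ for every $p$.

Let $\tilde\zeta_g$ and $\tilde U_g$ denote deviations from the stratum sample means. For any bilinear map $\beta$,
$$
\sum_gf_g\beta(\tilde\zeta_g,\tilde\zeta_g)=\sum_g\beta(\zeta_g,\zeta_g)-\sum_a\frac1{n_a-1}\sum_{g\ne h\in a}\beta(\zeta_g,\zeta_h).\tag{A.9}
$$
Suppose $\beta$ takes values in a Hilbert space and satisfies $\|\beta(z,z')\|\le C\|z\|_\infty\|z'\|_\infty$. Computing second moments in (A.9) gives the following fact.

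**(F)** Both $n^{-1}\sum_g\beta(\zeta_g,\zeta_g)$ and $n^{-1}\sum_gf_g\beta(\tilde\zeta_g,\tilde\zeta_g)$ equal $n^{-1}\sum_gE\beta(\zeta_g,\zeta_g)+O_p(n^{-1/2})$.

We shall also use that $u^\top\bar U=O_p(|u|\sqrt{\sigma/n})$ for nonrandom $u$.

*The trace.* By (A.4) and (A.5), uniformly in $g$,
$$
\bar W\hat U_g=\tilde U_g+Q(\bar Z,\tilde\zeta_g)-J(\tilde\zeta_g)A\bar Z+O_p(1/n).\tag{A.10}
$$
Define the linear functional
$$
\mathcal L(x)=\frac1n\sum_gE\{U_g^\top Q(x,\zeta_g)\}.
$$
Apply (F) in the dual space of $(\mathbb R^S,\|\cdot\|_2)$. It gives
$$
\frac1n\sum_gf_g\tilde U_g^\top Q(\bar Z,\tilde\zeta_g)=\mathcal L(\bar Z)+O_p(1/n).
$$
Again by (F), $n^{-1}\sum_gf_gJ(\tilde\zeta_g)\tilde U_g$ is a bounded nonrandom vector plus $O_p(n^{-1/2})$. Its inner product with $A\bar Z$ is therefore $O_p(R)$. Hence
$$
\bar W^2\operatorname{tr}\hat M=\frac1n\sum_gf_g|\tilde U_g|^2+2\mathcal L(\bar Z)+O_p(R).\tag{A.11}
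$$

*The Pearson statistic.* By (A.3),
$$
\bar W^2X^2/S=n|A\bar Z|^2+n(A\bar Z)^\top Q(\bar Z,\bar Z)+O_p(1/n).
$$
Substitute $\bar Z=r+\bar\zeta$ in the cubic term. The parts $n(Ar)^\top Q(\bar Z,\bar Z)$ and $n\bar U^\top Q(r,r)$ are $O_p(R)$. Next,
$$
2n\bar U^\top Q(r,\bar\zeta)=\frac2n\sum_{g,h}U_g^\top Q(r,\zeta_h).
$$
The terms with $g=h$ give $2\mathcal L(r)+O_p(1/n)$ by (F). The remaining sum is degenerate, with variance at most $C\sigma\|r\|_2^2\le C\sigma/n$.

It remains to treat
$$
n\bar U^\top Q(\bar\zeta,\bar\zeta)=\frac1{n^2}\sum_{g,h,l}U_g^\top Q(\zeta_h,\zeta_l).
$$
We split this sum by inclusion and exclusion.

- The sum over distinct indices is degenerate. Its variance is at most $C\sigma/n$, because $\sum_gM_g=nM$.
- The sum over $g=h$, with $l$ free, is $\mathcal L(\bar\zeta)+O_p(1/n)$ by (F). The same holds for $g=l$, with $h$ free.
- The sum over $h=l$, with $g$ free, is $\bar U^\top n^{-1}\sum_hQ(\zeta_h,\zeta_h)$. This is $O_p(R)$ by (F).
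- The sum over $g=h=l$ is $O(1/n)$.

Consequently
$$
\bar W^2X^2/S=n|A\bar Z|^2+2\mathcal L(\bar Z)+O_p(R).\tag{A.12}
$$

Subtract (A.11) from (A.12). The terms $2\mathcal L(\bar Z)$ cancel, and (A.9) gives (A.8) with $\bar W^2T$ on the left. The right side is $O_p(n\mu^2+\sigma+1/n)$, and $\sigma+n\mu^2\le C$. Removing the factor $\bar W^2$ therefore costs only $O_p(R)$.

*The remaining bounds.* By (A.10), $\max_g|\hat U_g-\tilde U_g|=O_p(n^{-1/2})$. Together with (F), this gives the last bound of the lemma.

Separating the diagonal of the Gram matrix gives
$$
\Big\|\sum_gU_gU_g^\top\Big\|_{\rm op}\le C+\Big\{\sum_{g\ne h}(U_g^\top U_h)^2\Big\}^{1/2}=O_p(1+n\sigma).
$$
The matrices $\sum_g\tilde U_g\tilde U_g^\top$ and $\sum_jd_jd_j^\top$ are both dominated by $\sum_gU_gU_g^\top$. This proves the bound on $\|\hat M\|_{\rm op}$.

Finally, the $c^*_{jl}$ are bounded and $\Upsilon=\sum_j|\hat d_j-d_j|^2=O_p(1)$. Hence
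$$
E^*(T^*-T_0^*)^2\le\frac C{n^2}\Big(\Upsilon\Big\|\sum_jd_jd_j^\top\Big\|_{\rm op}+\Upsilon^2\Big)=O_p(\sigma/n+n^{-2}).\qquad∎
$$

*The observed Hessian.* Suppose $H_0$ holds and $\log p=o(n)$. Hoeffding's inequality and Lemma 1 give $\|\hat e\|_\infty=o_p(1)$. By (A.2), the matrix $N=\hat H^{-1}(\hat H-\tilde H)$ then has operator norm $o_p(1)$ for $\|\cdot\|_2$. Now
$$
\tilde H^{-1}-\hat K=(I-N)^{-1}N^2\hat H^{-1},\qquad\|N^2v\|_2\le C\kappa^2\|v\|_\infty .
$$
So using $\tilde H^{-1}$ changes only the remainders in (A.4) and (A.5).

## Appendix B Null distributions

The first lemma uses Lindeberg's replacement method for quadratic forms (see Rotar', 1979; Wang & Xu, 2022).

**Lemma 4.** *Let $x_g$ be at most $n$ independent centred vectors with $|x_g|\le C$. Suppose that $\sum_g\operatorname{Cov}x_g=n\mathcal M$, where $\|\mathcal M\|_F\le Cs_n$ and $ns_n\ge1$. Let*
$$
F=\frac1{ns_n}\sum_{g\ne h}a_{gh}\,x_g^\top\mathcal Jx_h,
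$$
*where $a_{gh}=a_{hg}$ are bounded and $\mathcal J$ is symmetric with bounded operator norm. Replacing the $x_g$ by independent centred Gaussian vectors with the same covariances changes $Ee^{iF}$ by $O\{(ns_n)^{-1/2}\}$.*

*Proof.* Replace the vectors one at a time. At step $g$, the form depends on $x_g$ only through $2x_g^\top Y_g/(ns_n)$. Here $Y_g=\sum_{h\ne g}a_{gh}\mathcal J\check x_h$, and each $\check x_h$ is either $x_h$ or its Gaussian counterpart.

The first two moments match, so the error at this step is at most $C(ns_n)^{-3}E|x_g^\top Y_g|^3$. The third moment for the Gaussian counterpart of $x_g$ is covered by this bound, by Jensen's inequality conditionally on $Y_g$.

Put $v_g=n\,x_g^\top\mathcal J\mathcal M\mathcal Jx_g$, so that $v_g\le Cns_n$. Given $x_g$, each summand of $x_g^\top Y_g$ is either bounded or Gaussian with bounded variance. Its third absolute moment is thus at most $C$ times its variance. Rosenthal's inequality for independent centred variables states that
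$$
E\Big|\sum_h z_h\Big|^3\le C\Big\{\Big(\sum_h Ez_h^2\Big)^{3/2}+\sum_h E|z_h|^3\Big\}.
$$
It gives
$$
E|x_g^\top Y_g|^3\le CE(v_g^{3/2}+v_g)\le C(ns_n)^{1/2}Ev_g .
$$
Summing over $g$, and using $\sum_gEv_g\le C(ns_n)^2$, completes the proof. ∎

**Lemma 5.** *Assume $H_0$. Let $s_n\ge\sigma$ and $ns_n\to\infty$. Every subsequence has a further subsequence along which $\sigma/s_n$ converges and $G/s_n$ converges in law, say to $G_\infty$. Along it, the following hold.*

*(i) $G_\infty=0$ if $\sigma/s_n\to0$. Otherwise $G_\infty$ has a continuous distribution function.*

*(ii) $T/s_n$ converges in law to $G_\infty$.*

*(iii) If $\omega_0=o(s_n)$, the conditional law of $T^*/s_n$ converges weakly in probability to that of $G_\infty$.*

*Proof.* For $l\ge3$, the $l$th cumulant of $G$ is $2^{l-1}(l-1)!\operatorname{tr}M^l$. The cumulants of $G/s_n$ are therefore bounded by $C^ll!$. So these laws are tight, and their limits are determined by their moments.

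(i) The first statement follows from $\operatorname{Var}G\le4\sigma^2$. Otherwise, pass to a subsequence on which $\max_s\delta_s/s_n$ converges. If the limit is positive, $G_\infty$ has an independent chi-square component. If it is zero, the cumulants of order at least three vanish, and $G_\infty$ is a nondegenerate normal variable.

(ii) By Lemmas 3 and 4, it suffices to consider the Gaussian version of $T_0$. This is $\xi^\top\mathcal K\xi$, where $\xi$ is standard normal. The matrix $\mathcal K$ has zero diagonal blocks and off-diagonal blocks $n^{-1}c_{gh}M_g^{1/2}M_h^{1/2}$.

Let $\mathcal K_0$ have blocks $n^{-1}M_g^{1/2}M_h^{1/2}$ for all $g,h$. It has the same nonzero eigenvalues as $M$. The difference $\mathcal K-\mathcal K_0$ is block diagonal over strata, with blocks
$$
\frac1n\Big(\frac{\mathbf 1\mathbf 1^\top-I}{n_a-1}-I\Big)\otimes M_a .
$$
Hence $\|\mathcal K-\mathcal K_0\|_{\rm op}\le C/n$. For $l\ge3$, telescoping and Hölder's inequality for Schatten norms give
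$$
|\operatorname{tr}\mathcal K^l-\operatorname{tr}M^l|\le l\,\|\mathcal K-\mathcal K_0\|_{\rm op}(2\sigma)^{l-1}=o(s_n^l).
$$
The first two cumulants agree exactly with those of $G$. Thus all normalised cumulants have the same limits.

(iii) The same comparison applies to the Gaussian version of $T_0^*$, with blocks now indexed by pairs. Take $\mathcal K_0$ to have blocks $n^{-1}(n_an_{a'}/k_ak_{a'})^{1/2}M_a^{1/2}M_{a'}^{1/2}$. It again has the nonzero eigenvalues of $M$.

We have $n_a/k_a\le3$. Within a stratum with $k_a\ge2$, also
$$
0\le c^*_{jl}-n_a/k_a\le3/(k_a-1).
$$
So the difference from $\mathcal K_0$ again has operator norm $O(1/n)$. The variance of $T_0^*$ is $2(\sigma^2+\omega^2-\omega_0^2)$. The Gaussian version of $T_0^*/s_n$ therefore converges to $G_\infty$.

To pass to conditional laws, we use Hoeffding's (1952) two-copy argument. Let $\phi^*(t)=E^*\exp(itT_0^*/s_n)$, and let $\phi$ be the characteristic function of $G_\infty$. Lemma 4 gives $E\phi^*(t)\to\phi(t)$.

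Now apply Lemma 4 with $x_j=(\varepsilon_jd_j,\varepsilon_j'd_j)$ and $\mathcal J=\operatorname{diag}(tI,-tI)$, where $\varepsilon'$ is an independent set of signs. The two halves of $x_j$ are uncorrelated, so their Gaussian versions are independent. Hence $E|\phi^*(t)|^2\to|\phi(t)|^2$. It follows that $\phi^*(t)\to\phi(t)$ in probability for each $t$, which implies weak convergence in probability. Lemma 3 allows us to replace $T_0^*$ by $T^*$. ∎

**Proof of Theorem 1.** The expansion is (A.8) with $r=0$. For the second claim, apply Lemma 5 with $s_n=\sigma$. Weak convergence to a continuous distribution function is uniform. ∎

**Proof of Theorem 2.** Take $s_n=\sigma+b_n$ and work along a subsequence as in Lemma 5.

If $\sigma/s_n\to0$, then $T/s_n$ and $t^*_\alpha/s_n$ tend to zero in probability, while $b_n/s_n\to1$. The rejection probability then tends to zero.

Otherwise $G_\infty$ is continuous, and the conditional distribution function of $T^*/s_n$ converges uniformly in probability to that of $G_\infty$. Its value at $T/s_n$ is therefore asymptotically uniform, and $\Pr(T>t_\alpha^*)\to\alpha$. This proves (a). If $b_n=o(\sigma)$, the same argument applies to $T-b_n$, which proves (b).

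In (c), both normalised laws converge to that of $G_\infty+b\xi$, where $b=\lim b_n/s_n$. This law is continuous, because either $b>0$ or $\sigma/s_n\to1$. ∎

**Proof of Theorem 3.** (a) By Lemma 3, $X^2/S-\operatorname{tr}M=T+o_p(\sigma)$. Also $\omega=O(n^{-1/2})=o(\sigma)$. Lemma 5 then gives the first claim.

Order both sets of eigenvalues decreasingly. The Hoffman–Wielandt inequality gives $\sum_s(\hat\delta_s-\delta_s)^2\le\|\hat M-M\|_F^2$. So $\sum_s(\hat\delta_s-\delta_s)\xi_s^2$ has conditional mean and standard deviation $O_p(n^{-1/2})=o_p(\sigma)$. The second claim follows as in Theorem 2.

(b) The rank of $\hat M$ is at most $n$. Hence, with probability tending to one,
$$
\|\hat M\|_F\ge n^{-1/2}\operatorname{tr}\hat M\ge cn^{-1/2}.
$$
By Lemma 3, $\|\hat M\|_{\rm op}=o_p(\|\hat M\|_F)$. The plug-in law is therefore asymptotically normal. So is the three-moment law, since its degrees of freedom satisfy
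$$
\frac{(\operatorname{tr}\hat M^2)^3}{(\operatorname{tr}\hat M^3)^2}\ge\frac{\|\hat M\|_F^2}{\|\hat M\|_{\rm op}^2}\to\infty .
$$
Both tests thus reject when $T>\{z_\alpha+o_p(1)\}\sqrt2\,\|\hat M\|_F$, where $z_\alpha>0$ is the upper normal quantile. But $T=O_p(\sigma+1/n)=o_p(n^{-1/2})$. ∎

## Appendix C Power and the lower bound

**Proof of Theorem 4.** (a) The hypothesis implies $nD\to\infty$, so (A.7) gives $\mu/D\to1$. The linear term in (A.8) has variance at most $4n\mu^2\sigma$, and $T_0=O_p(\sigma)$. Hence $T/(nD^2)\to1$ in probability. On the other hand, $E(T_0^*)^2\le4\sigma^2$, so Lemma 3 gives $t_\alpha^*=O_p(\sigma+1/n)$.

(b) We have $|\hat\Gamma\hat e|\ge S^{-1/2}|\hat e|$ and $S^{-1/2}|\mathbf p_2-\pi_2|=O_p(n^{-1/2})$. So $X^2/S\to\infty$ in probability. By (A.2) and (A.6), the $\hat U_g$ are uniformly bounded when $\bar W\ge1/2$. Thus $\operatorname{tr}\hat M$ and $t^*_\alpha$ are $O_p(1)$.

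For the last assertion, (A.7) and (A.8) give $T=o_p(n^{-1/2})$. The proof of Theorem 3(b) then applies unchanged. ∎

**Proof of Theorem 5.** Let $\beta>0$ be a small constant, to be chosen in terms of $\varepsilon$. The constants $c,C$ below do not depend on $\beta$.

*Case 1: $n\sigma<1$.* By Proposition 2(a), some pattern $y$ satisfies $|A\{y_2-\pi_2(\theta)\}|\ge c$. Independently for each PSU, with probability $\beta/n$, replace all its responses by $y$ and keep its weights. The total variation distance from $\mathbb P_0$ is at most $\beta$.

Here $r=(\beta/n)\{y_2-\pi_2(\theta)\}$, so (A.7) gives $D\ge c\beta/n$ for small $\beta$. The new matrix $M$ is dominated by the old one plus a positive semidefinite matrix of trace $O(1/n)$. Hence $\sigma_1\le\sigma+C/n$. Taking $\beta\le\varepsilon$ settles this case.

*Case 2: $n\sigma\ge1$.* We use a mixture of alternatives (Ingster & Suslina, 2003), built from bounded tilts. Put $t^2=\beta/(n\sigma)$, so that $t^2\le\beta$, and let $\gamma\sim N(0,t^2I)$. Under $\mathbb P_\gamma$, let the data of PSU $g$ have density $1+f_{\gamma,g}$ relative to $\mathbb P_0$, where
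$$
f_{\gamma,g}=\tfrac14\big\{\sin(\gamma^\top U_g)-E_0\sin(\gamma^\top U_g)\big\}.
$$
These densities lie in $[1/2,3/2]$. After rescaling the weights, (A3) therefore holds with $2C$ in place of $C$, and $\sigma_1\le6\sigma$.

Let $(\zeta,U)$ have the null law of $(\zeta_g,U_g)$ for a uniformly chosen $g$. The shift in the margins is
$$
r=\frac{h(\gamma)}{4E_\gamma\bar W},\qquad h(\gamma)=E_0\{\zeta\sin(\gamma^\top U)\},\qquad E_\gamma\bar W\in[1/2,3/2].
$$

We use three facts about a smooth function $F$ of a standard normal vector.

- Poincaré's inequality states that $\operatorname{Var}F\le E|\nabla F|^2$.
- We have $Ee^{F-EF}\le Ee^{2|\nabla F|^2}$ (Pisier, 1986).
- A Lipschitz function has sub-Gaussian deviations, on the scale of its Lipschitz constant.

We also use a matrix fact. If $|u^\top Nv|^2\le(u^\top Mu)(v^\top Mv)$ for all $u,v$, then $N=M^{1/2}N_0M^{1/2}$ with $\|N_0\|_{\rm op}\le1$. Consequently
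$$
\|N\|_F\le\sigma .\tag{C.1}
$$

*The alternatives are separated from the model.* Let $U'$ be an independent copy of $U$. Integrating over $\gamma$ gives
$$
E|Ah|^2=E\Big[U^\top U'\,e^{-t^2(|U|^2+|U'|^2)/2}\sinh(t^2U^\top U')\Big]\ge ct^2\sigma^2 .
$$
The map $\gamma\mapsto Ah(\gamma)$ is odd. Its Jacobian $E_0\{UU^\top\cos(\gamma^\top U)\}$ satisfies (C.1). Poincaré's inequality and concentration then give $E|Ah|^4\le Ct^4\sigma^4$.

Each coordinate of $h$ is odd and $C\sqrt\sigma$-Lipschitz. Hence $E\|h\|_6^6\le C(t^2\sigma)^3$.

By the Paley–Zygmund and Markov inequalities, there is a set $\mathcal G$ of values of $\gamma$, of probability at least $c$, on which
$$
\mu^2\ge c\beta\sigma/n,\qquad\|r\|_6^2\le C\beta/n .
$$
On $\mathcal G$ we have $\mu\ge c\sqrt\beta/n$. For small $\beta$, (A.7) therefore gives $D\ge\mu/2$.

*The mixture is close to $\mathbb P_0$.* Let $\gamma'$ be an independent copy of $\gamma$, and put
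$$
Y=\sum_gE_0(f_{\gamma,g}f_{\gamma',g}).
$$
Regard $Y$ as a function of the standard normal vector $(\gamma,\gamma')/t$. It is odd in each argument separately, so $EY=0$ and $E\nabla Y=0$. We bound its Hessian in order to use second-order concentration, in the spirit of Bobkov, Chistyakov and Götze (2017).

The first diagonal block of the Hessian is
$$
-\frac{t^2}4\sum_gE_0\{U_gU_g^\top\sin(\gamma^\top U_g)f_{\gamma',g}\},
$$
and the second is analogous. The off-diagonal block is
$$
\frac{t^2}{16}\sum_g\operatorname{Cov}_0\{U_g\cos(\gamma^\top U_g),\ U_g\cos(\gamma'^\top U_g)\}.
$$
By Cauchy–Schwarz and (C.1), each block has Frobenius norm at most $nt^2\sigma=\beta$. Two applications of Poincaré's inequality give
$$
EY^2\le E|\nabla Y|^2\le C\beta^2 .
$$
Moreover, $|\nabla Y|$ is $C\beta$-Lipschitz. So $Ee^{2Y}\le Ee^{8|\nabla Y|^2}\le C$ for small $\beta$. Since $|e^Y-1|\le|Y|(1+e^Y)$, we conclude that $E|e^Y-1|\le C\beta$.

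Let $\bar{\mathbb P}$ be the mixture of the $\mathbb P_\gamma$, conditional on $\gamma\in\mathcal G$. Its chi-square divergence from $\mathbb P_0$ is
$$
E\Big[\prod_g\{1+E_0(f_{\gamma,g}f_{\gamma',g})\}-1\ \Big|\ \gamma,\gamma'\in\mathcal G\Big]
\le\frac{E|e^Y-1|}{\Pr(\mathcal G)^2}\le C\beta .
$$
For small $\beta$, the total variation distance is therefore less than $\varepsilon$. Hence some $\gamma\in\mathcal G$ has $E_\gamma\varphi\le E_0\varphi+\varepsilon$. Since $\sigma/n\ge1/n^2$ in this case, the proof is complete. ∎

## Appendix D Identification and the size of $\sigma$

**Proof of Proposition 1.** Let $d=\|\pi_2(\theta)-\pi_2(\theta')\|_2$. The univariate margins show that the thresholds differ by at most $Cd$ in root mean square. The derivative of $\pi_{ij}$ in $\rho_{ij}$ is a bivariate normal density, which is bounded below. So the $\rho_{ij}$ also differ by at most $Cd$ in root mean square.

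Let $I_k$ be the set of items loading on factor $k$ alone. For $i\in I_k$, put $x_i=\log(\lambda_{ik}/\lambda'_{ik})$. Then $x_i+x_j=\log(\rho_{ij}/\rho'_{ij})$ for $i,j\in I_k$, and
$$
(|I_k|-2)\sum_{i\in I_k}x_i^2\le\sum_{i<j\in I_k}(x_i+x_j)^2\le Cp^2d^2 .
$$
This controls the loadings of these items.

Averaging $\Psi_{kl}=\rho_{ij}/(\lambda_{ik}\lambda_{jl})$ over $i\in I_k$ and $j\in I_l$ controls $\Psi$. For any other item $i$, averaging $(\Psi\lambda_i)_k=\rho_{ij}/\lambda_{jk}$ over $j\in I_k$ controls $\Psi\lambda_i$ in root mean square over $i$. Since $\Psi\succeq cI$, (A2) follows. ∎

**Proof of Proposition 2.** (a) Since $\Gamma^2\succeq I/S$, it suffices to prove that $\operatorname{tr}(P\Sigma_2^{\rm srs}P^\top)\ge cS$.

Let $\Pi$ be the orthogonal projection onto the bivariate coordinates. Given $\eta$, the items are independent. When $|\eta|\le1$, their conditional variances are at least $c$. The conditional Hoeffding decomposition therefore gives $\Sigma_2^{\rm srs}\succeq c\Pi$.

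The matrix $P$ acts as the identity on $\ker B\cap\operatorname{range}\Pi$, which has dimension at least $\binom p2-m$. So the trace is at least $c\{\binom p2-m\}$. Since $m\le Cp$, this proves the claim for $p\ge C$.

For bounded $p$, all response patterns have probability at least $c$, and hence $\Sigma_2^{\rm srs}\succeq cI$. The claim then follows from $\|P\|_F^2\ge S-m\ge1$. Finally, $\sigma\ge S^{-1/2}\operatorname{tr}M$.

(b) Write $y_i=F(\eta)+u_i$, where $F(\eta)=\Pr(y_i=1\mid\eta)$. At this parameter value, the range of $\Delta$ consists of all vectors with arbitrary univariate coordinates and with bivariate coordinates of the form $x_i+x_j$. Since
$$
y_iy_j=F^2+F\,(u_i+u_j)+u_iu_j
$$
and $A\Delta=0$, we have $A\{y_2-\pi_2(\theta)\}=Az$. Here $z$ has univariate coordinates zero and bivariate coordinates $u_iu_j$.

These products are uncorrelated, with variance at most one, so $\operatorname{Cov}z\preceq\Pi$. Also $|A\Pi x|\le C\|\Pi x\|_2\le C|x|/p$. Hence $\|M\|_{\rm op}\le C/p^2$, and $\sigma\le C/p$. Part (a) gives the matching lower bound. ∎
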